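\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\numberwithin{equation}{section}

\begin{document}

\title[Beyond the logarithmic scale]{Effective denseness and universality of the Riemann zeta function beyond the logarithmic scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The method of moments compares $\zeta(s+it)$, $T\le t\le 2T$, with a random Euler product to a precision which is a fixed power of $\log T$. We prove results whose precision is finer than every such power. The joint distribution of $\log\zeta$ and its derivatives, at any distinct points of the strip $1/2<\re s<1$, agrees with the random model in total variation down to the scale $\exp(-(\log\log T)^{2-\eta})$. Consequently, in Voronin's denseness theorem almost every target is reached within $\varepsilon$ at a height $t\le \exp\exp((\log 1/\varepsilon)^{1/2+\eta})$, where earlier bounds were at least exponential in a power of $1/\varepsilon$. We also show that for almost every target function, Voronin's universality theorem in the Hardy norm holds with an error smaller than every power of $\log T$. All results are unconditional.
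\end{abstract}

\maketitle

\section{Introduction}

Bohr and Courant \cite{BC} showed in 1914 that the values of $\zeta(s)$ on any vertical line in the strip $\mathcal S=\{1/2<\re s<1\}$ are dense in $\C$. In 1972 Voronin \cite{V72} extended this to the values at several points and to derivatives, and three years later he proved his universality theorem \cite{V75}: if $0<r<1/4$, and $f$ is continuous and zero-free on $|z|\le r$ and holomorphic inside, then
\begin{equation}\label{voronin}
\max_{|z|\le r}|\zeta(\tfrac34+z+it)-f(z)|<\varepsilon
\end{equation}
for a set of $t$ of positive lower density. As Bagchi \cite{Bagchi} explained, the shifts of $\zeta$ converge in law to the random Euler product
$$\zeta(s,X)=\prod_p\big(1-X(p)p^{-s}\big)^{-1},$$
where the $X(p)$ are independent and uniform on the unit circle.

There are two questions of effectivity. The first asks how large $t$ must be taken. Voronin \cite{V88} gave a bound for his denseness theorem, which was applied and extended in \cite{GLMSS} and \cite{Endo}. Quantitative forms of \eqref{voronin} are due to Good \cite{Good} and Garunk\v{s}tis \cite{Gar}. The resulting bounds for $t$ are at least exponential in a power of $1/\varepsilon$.

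The second question asks how fast the limiting law is approached. Lamzouri, Lester and Radziwi\l\l\ \cite{LLR1} proved that $\log\zeta(\sigma+it)$, $T\le t\le2T$, has discrepancy $O((\log T)^{-\sigma})$. In \cite{LLR2} they found the first rate of convergence for \eqref{voronin}, saving a small power of $\log T$, and remarked that a rate better than logarithmic appears very hard to obtain.

The obstacle is the same for both questions. On $[T,2T]$ at most about $\log T$ of the numbers $p^{it}$ can behave independently, and the remaining primes contribute a negative power of $\log T$ to $\log\zeta$. Moments do not see below that scale. The purpose of this paper is to go below it.

Let $\pr_T$ be the uniform probability measure on $[T,2T]$. Fix distinct points $s_1,\dots,s_k\in\mathcal S$ and an integer $n\ge1$, and consider the vectors in $\C^{kn}=\R^{2kn}$ given by
$$\mathbf Z_t=\big((\log\zeta)^{(j)}(s_l+it)\big)_{l\le k,\ 0\le j<n},\qquad
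\mathbf Z_X=\big((\log\zeta)^{(j)}(s_l,X)\big)_{l\le k,\ 0\le j<n}.$$

\begin{theorem}\label{thm:local}
Fix $0<\eta<1$. Let $T$ be large and
$$\exp\big(-(\log\log T)^{2-\eta}\big)\le\delta\le1.$$
Then
$$\sum_{Q}\big|\pr_T(\mathbf Z_t\in Q)-\pr(\mathbf Z_X\in Q)\big|\ll(\log\log T)^{-\eta/50},$$
where $Q$ runs over the cubes $\delta(v+[0,1)^{2kn})$ with $v\in\Z^{2kn}$.
\end{theorem}

For comparison, when $k=n=1$ the discrepancy bound of \cite{LLR1} gives no asymptotic information on squares of side less than $(\log T)^{-\sigma/2}$. Theorem \ref{thm:local} has the following consequence for the first question.

\begin{theorem}\label{thm:dense}
Fix $0<\eta<1$. For Lebesgue almost every $(a_{l,j})\in\C^{kn}$ and all sufficiently small $\varepsilon>0$, there is a number
$$0<t\le\exp\exp\big((\log 1/\varepsilon)^{1/2+\eta}\big)$$
such that $|\zeta^{(j)}(s_l+it)-a_{l,j}|<\varepsilon$ for all $l\le k$ and $0\le j<n$.
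\end{theorem}

In particular $\log t\le\varepsilon^{-o(1)}$. For the second question we use the Hardy space $H^2$ of the disc $|z|<r$, with norm
$$\|g\|^2=\frac1{2\pi}\int_0^{2\pi}|g(re^{i\theta})|^2\,d\theta.$$
This norm is at most the maximum on the disc, and it controls the maximum on every smaller disc. Put
$$\mathcal D_T(f)=\sup_{\varepsilon>0}\Big|\pr_T\big(\|\zeta(\tfrac34+z+it)-f\|\le\varepsilon\big)-\pr\big(\|\zeta(\tfrac34+z,X)-f\|\le\varepsilon\big)\Big|.$$

\begin{theorem}\label{thm:rate}
Fix $0<r<1/4$, $f_0\in H^2$, $\alpha>0$ and $0<\beta<1$. Let
$$f(z)=f_0(z)+\alpha\sum_{j\ge0}\gamma_j(\beta z/r)^j,$$
where the $\gamma_j$ are independent standard complex Gaussians. There is a constant $c>0$ such that, for almost every $f$ and all large $T$,
$$\mathcal D_T(f)\ll_f(\log T)^{-c\log\log T/\log\log\log T}.$$
\end{theorem}

If $f_0$ is admissible in \eqref{voronin}, then so is $f$ with probability tending to $1$ as $\alpha\to0$. For such $f$ the main term is positive for every $\varepsilon$.

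These theorems do not settle either question completely. The earlier bounds hold for every target, whereas Theorems \ref{thm:dense} and \ref{thm:rate} exclude a null set. We also do not obtain a better than logarithmic rate for the maximum norm, which is the norm used in \cite{LLR2}. Theorem \ref{thm:local} involves no genericity assumption.

The main idea in the proof of Theorem \ref{thm:local} is to exchange the number of derivatives for precision. Moments show that about $\log\log T$ Taylor coefficients of $\log\zeta$ are jointly well distributed, each to about $\log\log T$ digits. A small shift of $t$ mixes these coefficients and does not change their law. We show that this forces their entropy, about $(\log\log T)^2$ in total, to appear in the later digits of the first few coefficients.

This mechanism belongs to the theory of restricted projections. In fixed dimension the corresponding projection theorem was proved by Gan, Guo and Wang \cite{GGW} using decoupling \cite{BDG}, and projection theorems were applied to effective density in homogeneous dynamics in \cite{LM}. Here the dimension grows with $T$, and we argue directly with entropy. The decomposition into scales follows the ideas of Hochman and Shmerkin \cite{HS} and the multislicing of B\'enard and He \cite{BH}. At each scale we use a discrete Brascamp--Lieb inequality, much as is done for list recovery in \cite{BCDZ}. The last step is a velocity averaging argument in the spirit of \cite{GLPS}. The averaging over $f$ in Theorem \ref{thm:rate} is modelled on the energy method for projections and pinned distances, as in \cite{PS}.

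\section{Key ingredients and detailed results}

Throughout, $T$ is large and
$$L=\log\log T,\qquad Y=\exp(L^4).$$
Implied constants, and the positive constants $c$ and $C$, may depend on everything that has been declared fixed. We regard $t$ as a random variable with law $\pr_T$, and the subscript $*$ stands for either $t$ or $X$. Write $\zeta_t(s)=\zeta(s+it)$, $\zeta_X(s)=\zeta(s,X)$ and
$$R_t(s)=\sum_{2\le \nu\le Y}\frac{\Lambda(\nu)}{\nu^{s+it}\log \nu},\qquad
R_X(s)=\sum_{2\le \nu\le Y}\frac{\Lambda(\nu)X(\nu)}{\nu^{s}\log \nu}.$$
The total variation distance between the laws of $A$ and $B$ is $d(A,B)$. The letter $\cN$ denotes a standard real Gaussian vector, independent of everything else. Boxes have sides parallel to the axes.

The arithmetic input is contained in two propositions, proved in Section \ref{sec:model}. The first collects what the method of moments provides.

\begin{proposition}\label{prop:model}
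Fix a compact set $\cK\subset\mathcal S$.
\begin{enumerate}
\item[(i)] With probability $1-O(e^{-L^3})$, the function $\log\zeta_*$ is holomorphic near $\cK$ and $|\log\zeta_*-R_*|\le e^{-L^3}$ on $\cK$.
\item[(ii)] For $0\le V\le L^2$ we have $\pr(\max_{\cK}|R_*|>V)\ll e^{-cV^2}$.
\item[(iii)] Let $D\le L^5$, and let $W_*\in\R^D$ have coordinates $\re\int R_*\,d\mu_j$, where the $\mu_j$ are complex measures on $\cK$ of total variation at most $1$. If $\lambda\ge(\log T)^{-1/3}$, then
$$d(W_t+\lambda\cN,\ W_X+\lambda\cN)\ll e^{-L^3}.$$
\end{enumerate}
\end{proposition}

The second controls a growing number of Taylor coefficients. Fix $\rho>0$ such that the discs $|s-s_l|\le2\rho$ lie in $\mathcal S$, and let
$$W_*^{(m)}=\big(\rho^jR_*^{(j)}(s_l)/j!\big)_{l\le k,\ 0\le j<m}\in\R^{2km}.$$
By Cauchy's formula this vector has the form required in (iii).

\begin{proposition}\label{prop:ball}
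Let $1\le m\le L$. Then $W_X^{(m)}$ has a density bounded by $(2m)^{Cm^2}$, and
$$\pr\big(W_*^{(m)}\in\cR\big)\le(2m)^{Cm^2}\vol(\cR)$$
for every box $\cR$ whose sides are at least $(\log T)^{-1/3}$. Moreover, $\mathbf Z_X$ has an everywhere positive density.
\end{proposition}

The passage to finer scales uses no arithmetic. Fix $q\ge1$ and $C_0>0$, and let $h$ be large. For a random smooth function $F:[0,1]\to\R^q$ put
$$a_j(\tau)=F^{(j)}(\tau)/j!,\qquad J_m(\tau)=(a_0(\tau),\dots,a_{m-1}(\tau))\in\R^{qm}.$$
Consider the following hypotheses.
\begin{enumerate}
\item[(a)] $a_j(\tau)\in[-1,1]^q$ for all $j$ and $\tau$.
\item[(b)] $d(J_m(\tau),J_m(0))\le e^{-h}$ for all $m$ and $\tau$.
\item[(c)] $\pr(J_m(0)\in\cR)\le h^{C_0m^2}\vol(\cR)$ for $1\le m\le h$ and every box $\cR$ with sides in $[e^{-h},1]$.
\end{enumerate}
Hypothesis (c) says nothing about scales below $e^{-h}$. Nevertheless, the first few coefficients have almost maximal entropy at much finer scales. Here $H$ is Shannon entropy, and integer parts are taken coordinatewise.

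\begin{proposition}\label{prop:entropy}
Fix $M\ge1$ and $0<\eta<1/2$, and assume \textup{(a)--(c)}. For $h\le x\le2h^{2-\eta}$ we have
$$H\big(\lfloor e^xJ_M(0)\rfloor\big)\ge qMx\big(1-O(h^{-\eta/20})\big).$$
\end{proposition}

This is proved in Section \ref{sec:entropy}. In Section \ref{sec:averaging} we deduce that the law of $J_n(0)$ has almost no structure between the scales $e^{-h}$ and $\exp(-h^{2-\eta})$.

\begin{theorem}\label{thm:abstract}
Fix $n\ge1$ and $0<\eta<1/2$, and assume \textup{(a)--(c)}. For $h\le w\le h^{2-\eta}$ we have
$$d\big(J_n(0)+e^{-w}\cN,\ J_n(0)+e^{-h}\cN\big)\ll h^{-\eta/25}.$$
\end{theorem}

The next two sections derive the main theorems from these results.

\section{Effective denseness: Proof of Theorems \ref{thm:local} and \ref{thm:dense}}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\cK$ be the union of the discs $|s-s_l|\le2\rho$, and take $q=2k$ and $h=L/4$. Define
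$$F_*(\tau)=L^{-2}\big(R_*(s_l+i\rho\tau)\big)_{l\le k}$$
if $\max_\cK|R_*|\le L^2$, and $F_*=0$ otherwise. The second case has probability $O(e^{-cL^4})$ by Proposition \ref{prop:model}(ii).

Hypothesis (a) follows from Cauchy's estimate. Shifting $t$ by $\rho\tau$ changes its law by $O(1/T)$, and replacing $X(p)$ by $X(p)p^{-i\rho\tau}$ does not change the law of $X$. This gives (b). Outside the exceptional case, $J_m(0)$ is obtained from $L^{-2}W_*^{(m)}$ by multiplying the entry $(l,j)$ by $i^j$, which preserves boxes and the law of $\cN$. The boxes in (c) have volume at least $e^{-qh^2}$, so (c) follows from Proposition \ref{prop:ball}.

Apply Theorem \ref{thm:abstract} to both $F_t$ and $F_X$, with $\eta/2$ in place of $\eta$. Compare the two laws at the scale $e^{-h}$ by Proposition \ref{prop:model}(iii). We obtain
\begin{equation}\label{fine}
d\big(W_t^{(n)}+\lambda\cN,\ W_X^{(n)}+\lambda\cN\big)\ll L^{-\eta/50},\qquad \lambda=L^2\exp(-h^{2-\eta/2}).
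\end{equation}

Let $\widetilde{\mathbf Z}_*$ be obtained from $W_*^{(n)}+\lambda\cN$ by multiplying the entry $(l,j)$ by $j!\rho^{-j}$, and put $\delta_0=\exp(-L^{2-\eta})$. By Proposition \ref{prop:model}(i), (ii) and Cauchy's estimate,
$$|\widetilde{\mathbf Z}_*-\mathbf Z_*|\le\delta_0^2\qquad\text{and}\qquad|\widetilde{\mathbf Z}_*|\ll L^2$$
with probability $1-O(e^{-L})$. Since $\widetilde{\mathbf Z}_X$ has a bounded density and $\delta\ge\delta_0$, the probability that it lies within $\delta_0^2$ of a face of one of the cubes $Q$ is $O(L^{O(1)}\delta_0+e^{-L})$. By \eqref{fine} the corresponding probability for $\widetilde{\mathbf Z}_t$ is $O(L^{-\eta/50})$. Thus $\mathbf Z_*$ and $\widetilde{\mathbf Z}_*$ lie in the same cube with probability $1-O(L^{-\eta/50})$, and the theorem follows from \eqref{fine}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Use Theorem \ref{thm:local} with $T_\nu=\exp\exp(2^\nu)$ and $\delta_\nu=\exp(-2^{(2-\eta)\nu})$. The cubes which contain no point $\mathbf Z_t$ with $T_\nu\le t\le2T_\nu$ have total mass $O(2^{-\nu\eta/50})$ for the law of $\mathbf Z_X$. This law has a positive density. Hence, by the Borel--Cantelli lemma, for Lebesgue almost every $b$ and all large $\nu$ there is $t\in[T_\nu,2T_\nu]$ with $|\mathbf Z_t-b|\ll\delta_\nu$.

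The derivatives of $\zeta$ are obtained from those of $\log\zeta$ by a holomorphic map of $\C^{kn}$ onto the set where all $a_{l,0}\ne0$. This map is locally Lipschitz, so it sends null sets to null sets. Therefore almost every $(a_{l,j})$ is approximated within $C\delta_\nu$ for all large $\nu$, with $C$ depending on the target. The least $\nu$ with $C\delta_\nu<\varepsilon$ satisfies $2^\nu\ll(\log1/\varepsilon)^{1/(2-\eta)}$. It remains to note that $1/(2-\eta)<1/2+\eta$.
\end{proof}

\section{The rate of convergence: Proof of Theorem \ref{thm:rate}}

Write $Z_*(z)=\zeta_*(3/4+z)$, and let
$$\Phi_*(u)=\ex\exp\big(iu\|Z_*-f\|^2\big),\qquad u_0=(\log T)^{1/20},\qquad \mathcal L=L^2/\log L.$$
In $\Phi_*$ the target $f$ is held fixed; expectation over $f$ is written $\ex_f$. Fix $r<r_1<1/4$, and let $\cK$ be the disc $|s-3/4|\le r_1$. By Proposition \ref{prop:model}, with probability $1-O(e^{-cL^2})$ we have
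\begin{equation}\label{good}
|R_*|\le L/100\quad\text{and}\quad|\log\zeta_*-R_*|\le e^{-L^3}\quad\text{on }\cK.
\end{equation}
We treat small frequencies for every $f$, and large frequencies on average over $f$.

\begin{lemma}\label{lem:low}
If $\|f\|\le L$ and $|u|\le u_0$, then $\Phi_t(u)-\Phi_X(u)\ll e^{-cL^2}$.
\end{lemma}

\begin{proof}
Let $P_*=\sum_{j<L^4}w_j(z/r_1)^j$ be the truncated Taylor series of $R_*(3/4+z)$. Let $G=\sum_{j<L^4}g_j(z/r_1)^j$, where the real and imaginary parts of the $g_j$ are independent standard Gaussians. For real $\lambda$ put
$$\psi_*(\lambda)=\exp\big(iu\|e^{P_*+\lambda G}-f\|^2\big).$$
Let $\mathcal E$ be the event that \eqref{good} holds and all $|g_j|\le L$. Its probability is $1-O(e^{-cL^2})$. On $\mathcal E$ we have, for $|z|\le r$,
$$|P_*|\le L/100+1,\qquad G\ll L,\qquad Z_*=e^{P_*}+O(e^{-L^2}).$$
In particular $\Phi_*(u)=\ex\psi_*(0)+O(e^{-cL^2})$.

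Extend $\psi_*$ to an entire function of $\lambda$ by writing the squared norm as the mean of $(e^{P_*+\lambda G}-f)(e^{\overline{P_*}+\lambda\overline G}-\overline f)$ over $|z|=r$. On $\mathcal E$, and for complex $|\lambda|\le\lambda_1=(\log T)^{-1/10}$, this mean differs from its value at $0$ by $O(\lambda_1Le^{L/50})=O(1/u_0)$. So $\psi_*\ll1$ in that disc.

Put $\lambda_0=(\log T)^{-1/3}$ and $K=\lfloor L\rfloor$. A $K$-th difference annihilates polynomials of degree less than $K$, so on $\mathcal E$ Cauchy's estimate gives
$$\sum_{j=0}^K(-1)^j\binom Kj\psi_*(j\lambda_0)\ll(2K\lambda_0/\lambda_1)^K\ll e^{-cL^2}.$$
Off $\mathcal E$ the sum is at most $2^K$ in modulus. Its expectation is therefore $O(e^{-cL^2})$. For $j\ge1$, Proposition \ref{prop:model}(iii) gives $\ex\psi_t(j\lambda_0)-\ex\psi_X(j\lambda_0)\ll e^{-L^3}$. Hence the expectations of the two terms with $j=0$ differ by $O(e^{-cL^2})$.
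\end{proof}

\begin{lemma}\label{lem:high}
If $|u|\ge u_0$, then $\ex_f|\Phi_*(u)|^2\ll e^{-c\mathcal L}$.
\end{lemma}

\begin{proof}
Let $(Z',R')$ be an independent copy of $(Z_*,R_*)$, and write $Z_*-Z'=\sum\Delta_jz^j$. The difference $\|Z_*-f\|^2-\|Z'-f\|^2$ is an affine function of $f$. Integrating over the Gaussians first gives
$$\ex_f|\Phi_*(u)|^2\le\ex\exp(-\alpha^2u^2S)\le e^{-\alpha^2u_0}+\pr(S\le1/u_0),$$
where $S=\sum_j|\Delta_j|^2(\beta r)^{2j}$.

Suppose that $S\le1/u_0$ and that \eqref{good} holds for both copies. On $|z|\le\rho=\beta r/2$ we then have $Z_*-Z'\ll e^{-L/40}$ and $|Z'|\gg e^{-L/100}$. It follows that
$$R_*-R'=2\pi i\nu+O(e^{-3L/200})\qquad\text{on }|s-3/4|\le\rho,$$
for a single integer $|\nu|\le L$. Take $k=1$ and $s_1=3/4$. Given $R'$, the vector $W_*^{(m)}$ is then confined to $O(L)$ cubes of side $e^{-L/100}$. By Proposition \ref{prop:ball} this has probability $O(L(2m)^{Cm^2}e^{-mL/50})$. Choose $m=\lfloor c'L/\log L\rfloor$ with $c'$ small.
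\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Beurling's majorant and minorant of the sign function (see \cite{Vaaler}) give the smoothing inequality
$$\mathcal D_T(f)\ll\int_{-U}^U|\Phi_t(u)-\Phi_X(u)|\frac{du}{|u|}+\frac1U\int_{-U}^U|\Phi_X(u)|\,du.$$
Take $U=e^{\mathcal L}$, and suppose that $\|f\|\le L$. The classical mean square bound $\ex\|Z_*\|^2\ll1$ gives $\Phi_t(u)-\Phi_X(u)\ll L^2|u|$, which we use for $|u|\le1/U$. In the rest of the first integral we use Lemmas \ref{lem:low} and \ref{lem:high}. In the second integral we use $|\Phi_X|\le1$ for $|u|\le u_0$, and Lemma \ref{lem:high} otherwise. Thus, for some $c_0>0$,
\begin{equation}\label{meanD}
\ex_f\big(\mathcal D_T(f)\mathbf 1_{\|f\|\le L}\big)\ll e^{-4c_0\mathcal L}.
\end{equation}

For a large integer $\nu$ put $\epsilon_\nu=\exp(-c_0\nu^2/\log\nu)$. In the range $\nu\le L\le\nu+1$, choose a grid of $O(e^\nu/\epsilon_\nu)$ values of $T$ with spacing $\epsilon_\nu$ in $\log T$. By \eqref{meanD} and Markov's inequality, the probability that $\|f\|\le\nu$ and $\mathcal D_T(f)>\epsilon_\nu$ at some grid point is $O(e^\nu\epsilon_\nu^2)$. This is summable in $\nu$. Moving $T$ to the nearest grid point changes $\pr_T$ by $O(\epsilon_\nu)$ in total variation, so the Borel--Cantelli lemma completes the proof.
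\end{proof}

\section{The entropy of Taylor coefficients: Proof of Proposition \ref{prop:entropy}}\label{sec:entropy}

We use the chain rule and two elementary facts. First, if $\cB$ takes at most $e^E$ values once $\cA$ is given, then for every $\mathcal C$,
$$H(\cB\mid\mathcal C)\le H(\cA\mid\mathcal C)+E,\qquad H(\mathcal C\mid\cA)\le H(\mathcal C\mid\cB)+E.$$
In this case we say that $\cA$ \emph{determines $\cB$ with error $E$}. Second, two laws on a set of size $S$ at total variation distance $\epsilon$ have entropies differing by at most $\epsilon\log S+\log2$.

\subsection{Polynomials with integer coefficients}

For a polynomial $P$ and an integer $z$, let $\pi_z^jP=(P^{(i)}(z)/i!)_{0\le i<j}$.

\begin{lemma}\label{lem:BL}
Let $1\le j\le m$. Let $P$ be a random polynomial of degree less than $m$, with coefficients in $\Z^q$, taking finitely many values. Then
$$\frac1{m^3}\sum_{z=1}^{m^3}H(\pi_z^jP)\ge\frac jmH(P).$$
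\end{lemma}

\begin{proof}
We use the following theorem of Christ, Demmel, Knight, Scanlon and Yelick \cite[Theorem 1.3]{CDKSY}. Let $\phi_z:\Z^m\to\Z^j$ be finitely many homomorphisms, and let $0<s\le1$. If $\operatorname{rank}G\le s\sum_z\operatorname{rank}\phi_z(G)$ for every subgroup $G\subset\Z^m$, then
$$\sum_{v\in\Z^m}\prod_zf_z(\phi_zv)\le\prod_z\|f_z\|_{\ell^{1/s}}$$
for all $f_z\ge0$.

Suppose first that $q=1$, and take $\phi_z=\pi_z^j$ and $s=1/(jm^2)$. Let $G$ have rank $w$. The rank condition holds with equality if $j=m$ or $w\in\{0,m\}$. In the other cases, the Wronskian of a basis of $G$ is a nonzero polynomial of degree less than $m^2$. Where it does not vanish, $\pi_z^jG$ has rank $\min(j,w)$. The average rank is thus at least $(1-1/m)\min(j,w)\ge jw/m$, as required.

Let $p_z$ be the law of $\pi_z^jP$, and take $f_z=p_z^s$. Then $g(v)=\prod_zp_z(\pi_z^jv)^s$ has total mass at most $1$, and Gibbs' inequality gives
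$$H(P)\le-\ex\log g(P)=s\sum_zH(\pi_z^jP).$$
For $P=(P_1,\dots,P_q)$, apply this conditionally to each term on the right of
$$H(\pi_z^jP)\ge\sum_{l\le q}H(\pi_z^jP_l\mid P_1,\dots,P_{l-1}).\qedhere$$
\end{proof}

\subsection{Passing to a shorter interval}

Put $K=\lfloor h^{\eta/8}\rfloor$. For $y\ge K^5$, $0\le\lambda\le h^2$ and $0\le j\le h^2$, define
$$\cB_\tau(\lambda,j)=\big(\lfloor e^{\lambda-iy}a_i(\tau)\rfloor\big)_{0\le i<j},\qquad
\cA_\tau(\lambda)=\cB_\tau(\lambda,\lceil\lambda/y\rceil),$$
and let $N(\lambda,y)=H(\cA_0(\lambda))$. The vector $\cA_\tau(\lambda)$ describes $F$ to precision $e^{-\lambda}$ on an interval of length $e^{-y}$.

By (a), an entry with $\lambda-iy\le0$ takes $O(1)$ values, and each of these vectors takes $\exp(O(h^4))$ values. By (b), the joint entropy of two of them with the same $\tau$ therefore changes by $O(1)$ when $\tau$ is replaced by $0$.

\begin{lemma}\label{lem:slice}
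Let $0\le\lambda'\le\lambda\le h^2$ and $1\le j\le m\le h^2$, with $m\ge\lambda/y$. For $0\le\theta\le j/m$ we have
$$H\big(\cB_0(\lambda,j)\mid\cA_0(\lambda')\big)\ge\theta\big(N(\lambda,y)-N(\lambda',y)\big)-O(m^2\log h).$$
\end{lemma}

\begin{proof}
Let $P$ be the polynomial with coefficient vector $\cB_0(\lambda,m)$. For $1\le z\le m^3$ put $\tau=ze^{-y}$, so that $\tau\le1$. Since $e^{\lambda-my}\le1$, Taylor's theorem and (a) give, for $i<m$,
$$e^{\lambda-iy}a_i(\tau)=\sum_{l=i}^{m-1}\binom liz^{l-i}e^{\lambda-ly}a_l(0)+O((2z)^m)=\frac{P^{(i)}(z)}{i!}+O(h^{O(m)}).$$
Hence $\cB_\tau(\lambda,j)$ determines $\pi_z^jP$ with error $O(m^2\log h)$. The same formula with $\lambda'$ in place of $\lambda$ shows that $\cA_0(\lambda')$ determines $\cA_\tau(\lambda')$ with error $O(m^2\log h)$. Consequently
$$H\big(\pi_z^jP\mid\cA_0(\lambda')\big)\le H\big(\cB_\tau(\lambda,j)\mid\cA_\tau(\lambda')\big)+O(m^2\log h),$$
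and on the right we may replace $\tau$ by $0$. Now average over $z$ and apply Lemma \ref{lem:BL} conditionally on $\cA_0(\lambda')$. The average of the left side is at least
$$\theta H\big(P\mid\cA_0(\lambda')\big)\ge\theta\big(N(\lambda,y)-N(\lambda',y)\big).\qedhere$$
\end{proof}

\begin{lemma}\label{lem:step}
Let $2y\le\lambda\le h^2$. Put $y'=(1+1/K)y$, $m=\lceil\lambda/y\rceil$ and $\lambda_i=\lambda-imy/K^2$. Then
$$N(\lambda,y')\ge\frac1K\sum_{i=1}^KN(\lambda_i,y)-O(K^2m^2\log h).$$
\end{lemma}

\begin{proof}
Let $j_i=\lceil im/K\rceil$ and $\mathcal C_i=\cB_0(\lambda_i,j_i)$, formed with the parameter $y$. If $l<j_i$, then $l<im/K$, and so $\lambda_i-ly\le\lambda-ly'$. The vector whose entropy is $N(\lambda,y')$ therefore determines $(\mathcal C_1,\dots,\mathcal C_K)$ with error $O(Km)$. Likewise $\cA_0(\lambda_{i+1})$ determines $(\mathcal C_{i+1},\dots,\mathcal C_K)$ with error $O(Km)$. By the chain rule and Lemma \ref{lem:slice},
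\begin{align*}
N(\lambda,y')&\ge H(\mathcal C_K)+\sum_{i<K}H\big(\mathcal C_i\mid\cA_0(\lambda_{i+1})\big)-O(K^2m)\\
&\ge N(\lambda_K,y)+\sum_{i<K}\frac iK\big(N(\lambda_i,y)-N(\lambda_{i+1},y)\big)-O(K^2m^2\log h).
\end{align*}
In the last line each $N(\lambda_i,y)$ has coefficient $1/K$.
\end{proof}

\subsection{Iteration}

Counting the possible values of $\cA_0(\lambda)$ gives
\begin{equation}\label{upper}
N(\lambda,y)\le\frac{q\lambda^2}{2y}+O(\lambda+1).
\end{equation}
The recursion of Lemma \ref{lem:step} preserves the function $\lambda^2/y$ to first order in $1/K$. Near equality in \eqref{upper} can therefore be carried from small $y$ to large $y$.

\begin{lemma}\label{lem:full}
Let $h\le x\le2h^{2-\eta}$. There is $y\in[x/K,2x/K]$ such that
$$N(\lambda,y)=\frac{q\lambda^2}{2y}+O(x\log h)\qquad(0\le\lambda\le x).$$
\end{lemma}

\begin{proof}
Put $\epsilon=1/K$. With $C$ sufficiently large, let
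$$y_\nu=K^5(1+\epsilon)^\nu,\qquad\alpha_\nu=1-C(\nu+1)\epsilon^2,\qquad\beta_\nu=(1+5\epsilon^2)^\nu K^5h^{-2}.$$
For $0\le\nu\le4K\log h$ we have $\alpha_\nu=1-O(\epsilon\log h)\in[0,1]$ and $\beta_\nu\le2K^5h^{-2}$. We claim that for these $\nu$,
\begin{equation}\label{induct}
\frac1qN(\lambda,y_\nu)\ge\alpha_\nu\frac{\lambda^2}{2y_\nu}-\beta_\nu\frac{\lambda^4}{y_\nu^2}-\lambda\qquad(0\le\lambda\le h^2).
\end{equation}
The right side is not positive when $\lambda\le2y_\nu$, so we may always assume that $\lambda\ge2y_\nu$.

Let $\nu=0$. If $\lambda\ge h$, the right side is negative. If $\lambda\le h$, then (c) with $m=\lceil\lambda/y_0\rceil$ gives
$$N(\lambda,y_0)\ge q\sum_{i<m}(\lambda-iy_0)-C_0m^2\log h\ge\frac{q\lambda^2}{2y_0}\Big(1-O\Big(\frac{\log h}{y_0}\Big)\Big),$$
which is enough.

For the induction step, apply Lemma \ref{lem:step} with $y=y_\nu$ and $y'=y_{\nu+1}$. Since $\lambda\le my\le\lambda+y$, and the mean of $\lambda-\lambda_i$ is $\frac12\epsilon(1+\epsilon)my$, we have
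\begin{align*}
\frac1K\sum_i\lambda_i&\le\lambda-\frac{\epsilon\lambda}2,\\
\frac1K\sum_i\frac{\lambda_i^2}{2y}&\ge(1-\epsilon-2\epsilon^2)\frac{\lambda^2}{2y}-\frac{\epsilon\lambda}2\ge(1-5\epsilon^2)\frac{\lambda^2}{2y'}-\frac{\epsilon\lambda}2,\\
\frac1K\sum_i\frac{\lambda_i^4}{y^2}&\le(1-2\epsilon+6\epsilon^2)\frac{\lambda^4}{y^2}\le(1+5\epsilon^2)\frac{\lambda^4}{y'^2}.
\end{align*}
The gain $\epsilon\lambda/2$ in the first line pays for the loss $\epsilon\lambda/2$ in the second. The error in Lemma \ref{lem:step} is $O(\epsilon^2\lambda^2/y')$, because $y\ge K^4\log h$. This proves \eqref{induct} for $\nu+1$.

Since $K^5\le x/K\le h^2$, some $y=y_\nu$ with $\nu\le4K\log h$ lies in $[x/K,2x/K]$. For $\lambda\le x$ we then have
$$(1-\alpha_\nu)\frac{\lambda^2}y\ll x\log h,\qquad\beta_\nu\frac{\lambda^4}{y^2}\ll\frac{K^7x^2}{h^2}\ll x.$$
The lemma follows from \eqref{upper} and \eqref{induct}.
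\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
Take $y$ from Lemma \ref{lem:full}. Now put $I=\lfloor\sqrt K\rfloor$, $\lambda_i=ix/I$ and $m_i=\lceil\lambda_i/y\rceil$. For $1\le i\le I$ we have $M\le iI/2\le m_i\le K$.

The vector $\lfloor e^xJ_M(0)\rfloor$ determines each $\cB_0(\lambda_i,M)$ with error $O(1)$. Also $\cA_0(\lambda_{i-1})$ determines each $\cB_0(\lambda_l,M)$ with $l<i$ with error $O(1)$. The chain rule and Lemma \ref{lem:slice} give
$$H\big(\lfloor e^xJ_M(0)\rfloor\big)\ge\sum_{i=1}^I\frac M{m_i}\big(N(\lambda_i,y)-N(\lambda_{i-1},y)\big)-O(IK^2\log h).$$
By Lemma \ref{lem:full}, the $i$-th term equals
$$\frac M{m_i}\Big(\frac{qx}I\cdot\frac{\lambda_i}y\Big(1-\frac1{2i}\Big)+O(x\log h)\Big)=\frac{qMx}I\Big(1+O\Big(\frac{\log h}i\Big)\Big).$$
The total is $qMx(1+O((\log h)^2/I))$, and $I\asymp h^{\eta/16}$.
\end{proof}

\section{From entropy to total variation: Proof of Theorem \ref{thm:abstract}}\label{sec:averaging}

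Let $\mu$ be the law of $J_n(0)$, and let $\phi_\delta$ be the density of $\delta\cN$. Let $\delta=e^{-x}$ with $h\le x\le2h^{2-\eta}$. We shall prove that
\begin{equation}\label{onestep}
\|\mu*\psi\|_1\ll h^{-\eta/20},\qquad\text{where }\psi=\phi_{\delta_1}-\phi_{\delta_2}\text{ and }\delta^{3/4}\le\delta_1,\delta_2\le\delta^{2/3}.
\end{equation}
One can pass from the scale $e^{-w}$ to the scale $e^{-h}$ in $O(\log h)$ such steps, so \eqref{onestep} implies the theorem.

Put $\gamma=1/(8n)$, $M=17n$ and $D=qM$, and let $\nu$ be the law of $J_M(0)$. Call a cube of the grid of side $\delta$ \emph{heavy} if its $\nu$-mass exceeds $\delta^{D-\gamma}$, and let $b$ be the total mass of the heavy cubes. There are at most $\delta^{\gamma-D}$ heavy cubes, and $O(\delta^{-D})$ cubes of positive mass. Hence
$$H\big(\lfloor e^xJ_M(0)\rfloor\big)\le Dx-b\gamma x+O(1),$$
and Proposition \ref{prop:entropy} gives $b\ll h^{-\eta/20}$. Let $\nu'$ be the restriction of $\nu$ to the remaining cubes.

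Define the Taylor shift on $(\R^q)^M$ by
$$(S_\tau a)_i=\sum_{l=i}^{M-1}\binom li\tau^{l-i}a_l.$$
Let $\Pi_\tau a$ consist of the first $n$ entries of $S_\tau a$, and put $\ell=\delta^\gamma$. For $0\le\tau\le\ell$, Taylor's theorem gives $J_n(\tau)=\Pi_\tau J_M(0)+O(\delta^2)$. Let $\mu'$ be the average over $\tau\in[0,\ell]$ of the image of $\nu'$ under $\Pi_\tau$. By (b),
\begin{equation}\label{replace}
\|(\mu-\mu')*\psi\|_1\ll e^{-h}+\delta+b.
\end{equation}

\begin{lemma}\label{lem:average}
For $U\ge0$ we have
$$\int_{U\le|\xi|\le1/\delta}|\widehat{\mu'}(\xi)|^2\,d\xi\ll\delta^{-2\gamma}(1+U)^{-1/n}.$$
\end{lemma}

\begin{proof}
Fix a real function $\chi$ with $\chi\ge1$ on $[-1,1]^D$, whose Fourier transform is smooth and supported in the unit ball. Write $\nu'=\chi\nu''$, so that $0\le\nu''\le\nu'$. Then
$$|\widehat{\nu'}(\omega')|^2\ll\int_{|\omega-\omega'|\le1}|\widehat{\nu''}(\omega)|^2\,d\omega.$$
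Since $\nu''$ has no heavy cubes, Plancherel's theorem gives
\begin{equation}\label{planch}
\int_{|\omega|\le C/\delta}|\widehat{\nu''}(\omega)|^2\,d\omega\ll\|\nu''*\phi_\delta\|_2^2\le\|\nu''*\phi_\delta\|_\infty\ll\delta^{-\gamma}.
\end{equation}
Now $\widehat{\mu'}(\xi)$ is the average over $\tau$ of $\widehat{\nu'}(S_\tau^{\mathsf T}(\xi,0))$. By the Cauchy--Schwarz inequality, the integral in the lemma is
$$\ll\frac1\ell\int_{|\omega|\le C/\delta}|\widehat{\nu''}(\omega)|^2\vol(\Omega_\omega)\,d\omega,$$
where $\Omega_\omega$ is the set of $(\tau,\xi)$ with $0\le\tau\le1$, $|\xi|\ge U$ and $|S_\tau^{\mathsf T}(\xi,0)-\omega|\le1$. By \eqref{planch}, it suffices to show that $\vol(\Omega_\omega)\ll(1+U)^{-1/n}$.

On $\Omega_\omega$ we have $S_{-\tau}^{\mathsf T}\omega=(\xi,0)+O(1)$. For each $\tau$ this confines $\xi$ to a set of bounded volume, which settles the case of bounded $U$. Suppose that $U$ is large and $\Omega_\omega$ is not empty. The shift is triangular, so $\max_{i<n}|\omega_i|\gg U$. The entry of index $n$ gives
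$$\sum_{i=0}^n\binom ni(-\tau)^{n-i}\omega_i\ll1.$$
One coordinate of the left side is a polynomial in $\tau$ of degree at most $n$ with a coefficient of size $\gg U$. By the Remez inequality, it is $O(1)$ only on a subset of $[0,1]$ of measure $O(U^{-1/n})$.
\end{proof}

For $|\xi|\le\delta^{-1/2}$ we have $\widehat\psi(\xi)\ll\delta^{4/3}|\xi|^2\le\delta^{1/3}$. For all $\xi$ we have $\widehat\psi(\xi)\ll\exp(-\delta^{3/2}|\xi|^2/2)$, so the frequencies $|\xi|>1/\delta$ are negligible. Lemma \ref{lem:average} with $U=0$ and with $U=\delta^{-1/2}$ now gives
$$\|\mu'*\psi\|_2^2\ll\delta^{2/3-2\gamma}+\delta^{1/(2n)-2\gamma}\ll\delta^{1/(4n)}.$$
The measure $\mu'$ is supported in a bounded set and $\psi$ has Gaussian tails, so $\|\mu'*\psi\|_1\ll\delta^{1/(8n)}$. With \eqref{replace} this proves \eqref{onestep}, and hence Theorem \ref{thm:abstract}.\qed

\section{The random model: Proof of Propositions \ref{prop:model} and \ref{prop:ball}}\label{sec:model}

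\begin{proof}[Proof of Proposition \ref{prop:model}]
The argument follows the lines of \cite{LLR1} and \cite{LLR2}. Fix $\sigma_0$ with $1/2<\sigma_0<\min_\cK\re s$.

(i) Lemma 1 of \cite{GS} states that if $|t|\ge Y+3$, and $\zeta$ has no zeros in $\re z>\sigma_0$, $|\im z-t|\le Y+2$, then
$$\log\zeta(\sigma+it)=R_t(\sigma)+O\big(Y^{\sigma_0-\sigma}(\log Y)^2\log|t|\big)$$
for $\sigma_0+2/\log Y<\sigma\le1$. The number of zeros up to height $3T$ with real part greater than $\sigma_0$ is $O(T^{3/2-\sigma_0}(\log T)^5)$, by \cite[Theorem 9.19(A)]{Ti}. So the assertion for $\zeta_t$ fails with probability $O(T^{-c})$. For the model, orthogonality gives $\ex|\log\zeta_X-R_X|^2\ll Y^{-c}$ in a neighbourhood of $\cK$. Subharmonicity and Markov's inequality finish the proof.

(ii) Let $A_t=\re\sum b(\nu)\nu^{-it}$ and $A_X=\re\sum b(\nu)X(\nu)$, where $\nu$ runs over the prime powers up to $Y$ and $|b(\nu)|\le B\nu^{-\sigma_0}$. Distinct integers up to $Y^j$ have logarithms at least $Y^{-j}$ apart. Expanding the power, we get
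\begin{equation}\label{moments}
\ex A_t^j=\ex A_X^j+O(B^jT^{-1/2})\qquad(j\le(\log T)^{9/10}).
\end{equation}
The variable $A_X$ is a sum over primes of independent centred terms of size $O(Bp^{-\sigma_0})$. Hoeffding's inequality and \eqref{moments} therefore give
\begin{equation}\label{subgauss}
\ex A_*^{2j}\le(CB^2j)^j\qquad(2\le2j\le(\log T)^{9/10}).
\end{equation}
By subharmonicity, $\ex\max_\cK|R_*|^{2j}\le(Cj)^j$. Apply Markov's inequality with $j$ a small multiple of $V^2$.

(iii) Adding independent noise does not increase $d$, so we may take $\lambda=(\log T)^{-1/3}$. The variable $\xi\cdot W_*$ has the form $A_*$ with $B=\sqrt D|\xi|$. For $|\xi|\le(\log T)^{2/5}$, expand $e^{iA_*}$ to order $2j$, where $j=\lfloor(\log T)^{17/20}\rfloor$. By \eqref{moments} and \eqref{subgauss}, the two characteristic functions differ by
$$\ll e^BT^{-1/2}+(CB^2/j)^j\ll e^{-j}.$$
For larger $\xi$ we use the Gaussian factor $e^{-\lambda^2|\xi|^2/2}$. Fourier inversion shows that the densities of $W_t+\lambda\cN$ and $W_X+\lambda\cN$ differ by $O(\exp(-(\log T)^{1/8}))$. Both laws have mass $O(e^{-Y})$ outside $[-2Y,2Y]^D$, and this cube has volume $\exp(O(L^9))$.
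\end{proof}

For Proposition \ref{prop:ball} we need a lower bound for exponential polynomials. Given $\xi\in\C^{km}$, write $|\xi|=\max|\xi_{l,j}|$ and
$$E(v)=\sum_{l\le k}e^{-s_lv}P_l(v),\qquad P_l(v)=\sum_{j<m}\xi_{l,j}\frac{(-\rho v)^j}{j!}.$$
Let $\sigma_l=\re s_l$ and $\kappa=(1-\max_l\sigma_l)/4$.

\begin{lemma}\label{lem:primes}
There is a constant $C_1$ with the following property. If $V\ge C_1m\log2m$, then at least $e^{(1-2\kappa)V}$ primes $p\in[e^V,e^{3V}]$ satisfy
$$|E(\log p)|\ge e^{-(1-3\kappa)V}|\xi|,\qquad\sum_{a\ge2}a|E(a\log p)|\le e^{-(1-\kappa)V}|\xi|.$$
\end{lemma}

\begin{proof}
Fix $0<\theta\le1$ such that the numbers $w_l=e^{-\theta s_l}$ are distinct. Write
$$E(V+\theta\nu)=\sum_lw_l^\nu Q_l(\nu),\qquad Q_l(\nu)=e^{-s_lV}P_l(V+\theta\nu),$$
and let $B$ be the largest modulus of this sequence for $0\le\nu<km$. Let $S=1+\Delta$ be the shift $\nu\mapsto\nu+1$. The operator $\prod_{l'\ne l}(S-w_{l'})^m$ sends the sequence to $w_l^\nu(\mathcal TQ_l)(\nu)$, where
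$$\mathcal T=\prod_{l'\ne l}(w_l-w_{l'}+w_l\Delta)^m.$$
Hence $|\Delta^j\mathcal TQ_l(0)|\le e^{O(m)}B$ for $j<m$. By Cauchy's estimate, the first $m$ coefficients of $\mathcal T^{-1}$, as a power series in $\Delta$, are at most $e^{O(m)}$ in modulus. Since $\Delta^mQ_l=0$, it follows that $|\Delta^jQ_l(0)|\le e^{O(m)}B$ for all $j$.

Newton's interpolation formula now bounds $|e^{-s_lV}P_l(v)|$ by $V^{O(m)}B$ on the complex disc $|v|\le1$. Therefore
$$A:=\max_{l,j}|\xi_{l,j}|e^{-\sigma_lV}\le V^{O(m)}B.$$
On the other hand, $|E'|\le V^{O(m)}A$ on $[V,3V]$. So there is a subinterval of $[V,3V]$, of length $V^{-Cm}$, on which $|E|\ge V^{-Cm}A$.

If $C_1$ is large, then $V^{Cm}\le e^{\kappa V}$. By the prime number theorem in short intervals \cite{Ingham}, the subinterval contains $\log p$ for at least $e^{(1-2\kappa)V}$ primes. Since $A\ge e^{-(1-4\kappa)V}|\xi|$, these primes satisfy the first inequality. They satisfy the second because every $\sigma_l>1/2$, which makes the sum at most $V^{O(m)}e^{-V}|\xi|$.
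\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ball}]
Take $V=C_1m\log2m$, with $C_1$ large. Then $e^{3V}\le Y$. The characteristic function of $W_X^{(m)}$ is
$$\prod_{p\le Y}\frac1{2\pi}\int_0^{2\pi}\exp\Big(i\re\sum_{a\ge1,\ p^a\le Y}\frac{E(a\log p)}ae^{ia\theta}\Big)d\theta.$$
Consider a prime supplied by Lemma \ref{lem:primes}. The terms with $a\ge2$ change the first two derivatives of the phase by at most $e^{-2\kappa V}|E(\log p)|$. Split the circle into four arcs, on each of which the first or the second derivative of the term $a=1$ is $\gg|E(\log p)|$. Integration by parts and van der Corput's second derivative test show that the factor is $O(|E(\log p)|^{-1/2})$. It is therefore at most $(e^V/|\xi|)^{1/2}$.

Using $8km$ such primes, we bound the characteristic function by $\min(1,(e^V/|\xi|)^{4km})$. Its integral over $\C^{km}$ is $e^{O(mV)}$, which proves the bound for the density, and hence the bound for boxes when $*=X$.

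Let $\lambda=(\log T)^{-1/3}$, and let $3\cR$ be the box concentric with $\cR$ with three times its sides. All coordinates of $\cN$ lie in $[-1,1]$ with probability $e^{-O(m)}$. By Proposition \ref{prop:model}(iii),
$$\pr\big(W_t^{(m)}\in\cR\big)\le e^{O(m)}\pr\big(W_t^{(m)}+\lambda\cN\in3\cR\big)\le e^{O(mV)}\big(\vol(\cR)+e^{-L^3}\big).$$
This is the required bound, since $\vol(\cR)\ge e^{-kL^2}$.

Finally, take $m=n$, and normalise $\mathbf Z_X$ in the same way as $W_X^{(n)}$. Write it as $Z_1+Z_2$, where $Z_1$ is the contribution of the primes up to $e^{3V}$. The argument above shows that $Z_1$ has a bounded continuous density $g$. So $Z_1+Z_2$ has density $a\mapsto\ex g(a-Z_2)$, and it suffices to show that $Z_2$ has full support.

The prime $p$ contributes $X(p)v_p+O(p^{-1-c})$, where $v_p\in\C^{kn}$ satisfies $\xi\cdot v_p=E(\log p)$ and $\sum|v_p|^2<\infty$. Letting $V\to\infty$ in Lemma \ref{lem:primes} shows that $\sum_p|\xi\cdot v_p|$ diverges uniformly for $|\xi|=1$. Hence, for each $P$, the convex sets
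$$\Big\{\sum_{P<p\le P'}c_pv_p:\ |c_p|\le1\Big\}$$
exhaust $\C^{kn}$ as $P'\to\infty$.

Given a target point, take $P$ large, put $x_p=1$ for $p\le P$, and choose $P'$ and the $c_p$ to make up the difference from the target. Replace each $c_p$ by an independent unimodular random variable with mean $c_p$. The mean square error is at most $\sum_{p>P}|v_p|^2$, so some choice of unimodular $x_p$ has at most this squared error. With positive probability, $X(p)$ is as close to $x_p$ as we wish for all $p\le P'$, and the primes beyond $P'$ contribute $o(1)$ as $P\to\infty$. Thus the target lies in the support of $Z_2$.
\end{proof}

\end{document}
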